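\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}
\usepackage[inner=2.5cm,outer=2.5cm,bottom=4cm,top=4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Asymptotic expansions for the fractional $p$-Laplacian]{A short proof of the asymptotic expansions for the fractional $p$-Laplacian, with optimal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the higher-order asymptotic expansions of del Teso, Medina and Ochoa for the $p$-Laplacian and the fractional $p$-Laplacian. A single estimate, valid for all $p\in(1,\infty)$ and in every dimension, replaces their case-by-case analysis. The main idea is to differentiate a nonlinear spherical mean with respect to the radius and to integrate by parts, so that no derivative falls on the nonlinearity.

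The argument also improves the result. Away from the zero gradient points, the errors are $O(r^2)$ in the local case and $O(r^{2+p(1-s)})$ in the fractional case, for every $p>1$. These orders are optimal, which answers a question of those authors about the range $p\in(1,3)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $p>1$, write $J_p(\xi):=|\xi|^{p-2}\xi$. This paper concerns the fractional $p$-Laplacian of order $s\in(0,1)$, taken without normalizing constant,
\[
-(-\Delta)^s_p\phi(x):=\lim_{\varepsilon\to0^+}\int_{|y|>\varepsilon}J_p(\phi(x+y)-\phi(x))\frac{\dd y}{|y|^{d+sp}},
\]
and its local counterpart
\[
\Delta_p\phi:=\nabla\cdot\left(|\nabla\phi|^{p-2}\nabla\phi\right).
\]
Both can be approximated by integrating $J_p(\phi(x+y)-\phi(x))$ against finite positive measures that depend on a small radius $r$. The main result of del Teso, Medina and Ochoa \cite{dTMeOc23}, stated there in three parts (Theorems 2.1, 2.3 and 2.5), bounds the errors of these approximations by powers of $r$. Our purpose is to deduce all three parts from one elementary estimate, which also gives the optimal power in the range that was left open.

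\subsection{The results and their place in the literature}

Mean value expansions for operators of $p$-Laplacian type go back to Manfredi, Parviainen and Rossi \cite{MaPaRo10}, who treated the normalized operator. For $\Delta_p$ itself, the means \eqref{Mlocal} below are due to Bucur and Squassina \cite{BuSq22} for $p\geq2$ and, independently, to del Teso and Lindgren \cite{dTLi21} for $p>1$. Those papers prove convergence without a rate. Different expansions, designed for games, are studied in \cite{dTRo24,dTFuRo26}.

In the fractional case, an expansion with error $O(r^{2-2s})$ was found in \cite{BuSq22}. The more accurate one considered here, \eqref{Mrs}, was introduced in \cite{dTMeOc23}. It rests on the observation, related to the work of Ishii and Nakamura \cite{IsNa10}, that the contribution of a small ball to the singular integral is nearly a multiple of $\Delta_p\phi(x)$. We use that observation too.

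To our knowledge, the proof in \cite{dTMeOc23} is the only earlier proof of the error estimates. It expands $J_p$ around $\nabla\phi(x)\cdot y$ for each fixed $y$. Since the smoothness of $J_p$ at the origin depends on $p$, it treats separately the cases $p\geq4$, $p\in[3,4)$, $p\in(2,3)$, $p\in(1,2)$ and $d=1$, in thirteen intermediate statements. In three of these cases, the directions almost orthogonal to the gradient are cut out and estimated on their own.

We expand the whole spherical mean instead, as a function of the radius. This has the following consequences:
\begin{itemize}
\item No Taylor expansion of $J_p$, auxiliary inequality for $J_p$, or splitting of the sphere is needed.
\item The main estimate has the same proof for all $p>1$ and $d\geq1$. The orders near zero gradient points follow from it by scaling.
\item Away from those points the local order is $2$ for every $p>1$. For $d\geq2$ and $p\in(1,3)\setminus\{2\}$, the orders obtained in \cite{dTMeOc23} are those below $p-1$.
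\end{itemize}

The integration by parts that we use (Lemma \ref{lem:parts}) is a classical device. It is familiar from the method of non-stationary phase and from the composition of distributions with submersions; see \cite[Sections 6.1 and 7.7]{Hor90}. The moment identities that identify the leading term, and the passage from spheres to balls, are as in \cite{dTLi21} (see also \cite[Lemma 3.2]{dTMeOc23} and \cite[Lemma 9.8]{Fog23}). All of these are proved below, and we rely on nothing beyond calculus. We do not revisit the applications of the expansions to finite difference schemes given in \cite{dTMeOc23}.

\subsection*{Notation}
The open ball of center $x$ and radius $\rho$ is $B_\rho(x)$, and $B_\rho:=B_\rho(0)$. We write $\sigma$ for the surface measure (the counting measure if $d=1$), $\fint$ for averages, and $\partial_j:=\partial/\partial y_j$. The space $C^k_b$ consists of the $C^k$ functions whose derivatives of orders $0,\dots,k$ are bounded, and $|D^k\phi|$ is the Euclidean norm of the tensor of $k$-th derivatives. The value of the constant $C$ may vary between occurrences.

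\section{Main results}

Let $d\geq1$, $p>1$ and $s\in(0,1)$. The expansion of the fractional $p$-Laplacian from \cite{dTMeOc23} is
\begin{equation}\label{Mrs}
\M_r^{s,p}[\phi](x):=\frac{p+d}{p(1-s)r^{d+sp}}\int_{B_r}J_p(\phi(x+y)-\phi(x))\dd y+\int_{\R^d\setminus B_r}J_p(\phi(x+y)-\phi(x))\frac{\dd y}{|y|^{d+sp}}.
\end{equation}
With $\kappa_{p,d}:=2\big(\fint_{\partial B_1}|y_1|^p\dd\sigma\big)^{-1}$, the two local expansions are
\begin{equation}\label{Mlocal}
\begin{split}
\M^p_{r,1}[\phi](x)&:=\frac{\kappa_{p,d}}{r^p}\fint_{\partial B_r}J_p(\phi(x+y)-\phi(x))\dd\sigma(y),\\
\M^p_{r,2}[\phi](x)&:=\frac{(p+d)\kappa_{p,d}}{d\,r^p}\fint_{B_r}J_p(\phi(x+y)-\phi(x))\dd y.
\end{split}
\end{equation}
The first theorem, which is \cite[Theorem 2.1]{dTMeOc23}, allows the gradient to vanish.

\begin{theorem}\label{thm:unif}
Let $p\geq2$, and set $\gamma:=\min\{p-2,2\}$ if $p>2$ and $\gamma:=2$ if $p=2$. Let $x_0\in\R^d$, $0<R<1$ and $\phi\in C^4_b(B_R(x_0))$. Then, for all $x\in B_{R/2}(x_0)$ and $0<r<R/2$,
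\begin{equation}\label{local}
\left|\Delta_p\phi(x)-\M^p_{r,i}[\phi](x)\right|\leq Cr^\gamma,\qquad i=1,2.
\end{equation}
If moreover $\phi\in L^\infty(\R^d)$, then for all $s\in(0,1)$,
\begin{equation}\label{nonlocal}
\left|-(-\Delta)^s_p\phi(x)-\M^{s,p}_r[\phi](x)\right|\leq\frac{C}{1-s}\,r^{\gamma+p(1-s)}.
\end{equation}
The constant $C$ depends only on $p$, $d$, $R$ and $\|\phi\|_{C^4_b(B_R(x_0))}$.
\end{theorem}

The usual normalizing constant of $(-\Delta)^s_p$ is of order $1-s$ as $s\to1^-$, so the normalized form of \eqref{nonlocal} is uniform in that limit. The second theorem excludes zero gradient points and covers every $p>1$.

\begin{theorem}\label{thm:grad}
Let $p>1$, $x_0\in\R^d$, $0<R<1$ and $\phi\in C^4_b(B_R(x_0))$. Assume that $\nabla\phi\neq0$ in $\overline{B_R(x_0)}$, that is, $a_0:=\inf_{B_R(x_0)}|\nabla\phi|>0$. Then the conclusions of Theorem \ref{thm:unif} hold with $\gamma=2$ and with $C$ depending also on $a_0$.
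\end{theorem}

\begin{remark}
For $d=1$, Theorem \ref{thm:grad} gives \cite[Theorem 2.5]{dTMeOc23}. For $d\geq2$ it contains \cite[Theorem 2.3]{dTMeOc23}, where $\gamma=2$ if $p=2$ or $p\geq3$, $\gamma<p-1<2$ otherwise, and $x$ and $r$ range over subsets of the sets above. The optimal order for $p\in(1,3)$ is asked for in \cite[Remark 2.4]{dTMeOc23}. By Theorem \ref{thm:grad} and Remark \ref{rem:optimal} below, it is $\gamma=2$.
\end{remark}

\section{Asymptotic expansions and their orders}

This section contains the proofs of both theorems. The plan is as follows.
\smallskip

\noindent{\bf Step 1.} For a normalized function $u$ with $\nabla u(0)=e_1$, show that $t\,\M^p_{t,1}[u](0)$ extends to an odd $C^3$ function of $t$ whose derivative at the origin is $\Delta_pu(0)$.

\noindent{\bf Step 2.} Rescale to estimate $\M^p_{r,1}[\phi]-\Delta_p\phi$ for a general $\phi$.

\noindent{\bf Step 3.} Integrate in the radius to obtain the estimates for $\M^p_{r,2}$ and $\M^{s,p}_r$.
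\smallskip

Step 1 uses the following rule for differentiating an integral whose integrand need not be differentiable.

\begin{lemma}\label{lem:parts}
Let $U\subset\R^d$ be open and $Q:=(-1,1)\times U$. Let $G\in C^2(Q)$ satisfy $\partial_1G>0$, and define
\[
V:=\frac{\partial_tG}{\partial_1G},\qquad Tf:=\partial_tf-\partial_1(Vf).
\]
If $J:\R\to\R$ is continuous and $f\in C^1(Q)$ vanishes for $y$ outside a fixed compact subset of $U$, then
\[
\frac{\mathrm{d}}{\mathrm{d}t}\int_UJ(G)\,f\dd y=\int_UJ(G)\,Tf\dd y.
\]
\end{lemma}

\begin{proof}
If $J\in C^1$, then $\partial_t[J(G)]=V\partial_1[J(G)]$, and the formula is an integration by parts in $y_1$. Once integrated over an interval $[t_1,t_2]\subset(-1,1)$, it is preserved under locally uniform limits of $J$. The integrated formula thus holds for every continuous $J$, and we may differentiate it because $\int_UJ(G)\,Tf\dd y$ is continuous in $t$.
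\end{proof}

\subsection{Case of a normalized function}

\begin{lemma}\label{lem:normalized}
Let $p>1$. Let $u\in C^4(B_1)$ satisfy $u(0)=0$, $\nabla u(0)=e_1$ and $|D^ku|\leq1/4$ in $B_1$ for $k=2,3,4$. Then
\[
\left|\M^p_{t,1}[u](0)-\Delta_pu(0)\right|\leq C_{p,d}\,t^2\qquad\text{for }0<t<1.
\]
\end{lemma}

\begin{proof}
We first spread the spherical mean over the annulus $U:=\{1<|y|<2\}$. Fix a radial function $\eta\in C_c^\infty(U)$, depending only on $p$ and $d$, such that
\begin{equation}\label{eta}
\int_U|y|^p\eta\dd y=\kappa_{p,d},\qquad\text{or equivalently}\qquad\int_U|y_1|^p\eta\dd y=2.
\end{equation}
For $(t,y)\in Q:=(-1,1)\times U$, write $\omega:=y/|y|$ and $f:=|y|\eta(y)$, and define
\begin{equation}\label{G}
G(t,y):=\int_0^1\nabla u(\theta t\omega)\cdot y\dd\theta,\qquad I(t):=\int_UJ_p(G)\,f\dd y.
\end{equation}
Then $G(0,y)=y_1$, and $G(t,y)=|y|\,u(t\omega)/t$ for $t\neq0$. By polar coordinates and \eqref{eta},
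\begin{equation}\label{IM}
I(t)=t^{1-p}\int_UJ_p(u(t\omega))\,|y|^p\eta\dd y=t\,\M^p_{t,1}[u](0)\qquad\text{for }0<t<1.
\end{equation}
Moreover $I$ is odd, because $G(-t,-y)=-G(t,y)$.

Next we bound $I'''$. Differentiating $|y|\,u(t\omega)/t$, with $\partial_1\omega=(e_1-\omega_1\omega)/|y|$, gives
\begin{equation}\label{d1G}
\partial_1G=1+\omega_1\Big(\frac{G}{|y|}-\omega_1\Big)+(\nabla u(t\omega)-e_1)\cdot(e_1-\omega_1\omega),
\end{equation}
and this also holds at $t=0$. Since $|\nabla u-e_1|\leq1/4$ in $B_1$, each of the last two terms has modulus at most $1/4$. Hence $\partial_1G\geq1/2$. Formulas \eqref{G} and \eqref{d1G} involve only first derivatives of $u$, so both $G$ and $\partial_1G$ are bounded in $C^3_b(Q)$ by a constant depending on $d$. It follows that
\[
V=\frac{\partial_tG}{\partial_1G}\qquad\text{and}\qquad\partial_1V=\frac{\partial_t(\partial_1G)-V\,\partial_1(\partial_1G)}{\partial_1G}
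\]
are bounded in $C^2_b(Q)$. Thus $T=\partial_t-V\partial_1-(\partial_1V)$ maps $C^k_b(Q)$ into $C^{k-1}_b(Q)$ for $k=1,2,3$, with norm at most $C_d$, and it does not enlarge supports. Applying Lemma \ref{lem:parts} to $f$, $Tf$ and $T^2f$, we find that $I\in C^3(-1,1)$ and
\[
|I'''(t)|=\left|\int_UJ_p(G)\,T^3f\dd y\right|\leq C_{p,d}.
\]
As $I$ is odd, $I(0)=I''(0)=0$, and therefore $|I(t)-tI'(0)|\leq C_{p,d}|t|^3$.

By \eqref{IM}, it remains to check that $I'(0)=\Delta_pu(0)$. At $t=0$ we have $\partial_1G=1$ and, by \eqref{G}, $Vf=\frac12\eta\,y^TD^2u(0)y$. Lemma \ref{lem:parts} then gives $I'(0)=\frac12\sum_{i,j}m_{ij}\,\partial_{ij}u(0)$, where
\[
m_{ij}:=-\int_UJ_p(y_1)\,\partial_1(y_iy_j\eta)\dd y=(p-1)\int_U|y_1|^{p-2}y_iy_j\,\eta\dd y.
\]
The second equality holds because $J_p$ is locally absolutely continuous. It shows that $m_{ij}=0$ for $i\neq j$, by symmetry, and that $m_{11}=2(p-1)$, by \eqref{eta}. For $j\geq2$ we use the first expression and the identity $y_j\partial_1\eta=y_1\partial_j\eta$, valid for radial functions:
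\[
m_{jj}=-\int_U|y_1|^py_j\,\partial_j\eta\dd y=\int_U|y_1|^p\eta\dd y=2.
\]
Hence $I'(0)=\Delta u(0)+(p-2)\partial_{11}u(0)$, which equals $\Delta_pu(0)$ since $\nabla u(0)=e_1$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:unif} and Theorem \ref{thm:grad}}

We carry out Steps 2 and 3 for both theorems together.

\begin{proof}
Fix $x\in B_{R/2}(x_0)$ and $0<r<R/2$. Let $K:=1+\max_{1\leq k\leq4}\sup_{B_R(x_0)}|D^k\phi|$, and set
\[
E(r):=\M^p_{r,1}[\phi](x)-\Delta_p\phi(x),\qquad a:=|\nabla\phi(x)|,\qquad\lambda:=\frac{Ra}{4K}\leq\frac R4.
\]

\noindent\emph{Spheres.} Suppose that $r<\lambda$. After an orthogonal change of variables, $\nabla\phi(x)=ae_1$. The function
\[
u(z):=\frac{\phi(x+\lambda z)-\phi(x)}{\lambda a},\qquad z\in B_1,
\]
satisfies $|D^ku|\leq\lambda^{k-1}K/a\leq1/4$ for $k=2,3,4$. By homogeneity and Lemma \ref{lem:normalized},
\begin{equation}\label{small}
|E(r)|=\frac{a^{p-1}}{\lambda}\left|\M^p_{r/\lambda,1}[u](0)-\Delta_pu(0)\right|\leq C\lambda^{p-4}r^2\qquad\text{if }r<\lambda.
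\end{equation}
If instead $r\geq\lambda$, then $|\phi(x+y)-\phi(x)|\leq ar+Kr^2\leq Cr^2$ for $|y|=r$. Also $|\Delta_p\phi(x)|\leq Ca^{p-2}$, with $0^0:=1$. Estimating the two terms of $E$ separately, we get
\begin{equation}\label{large}
|E(r)|\leq C\left(r^{p-2}+\lambda^{p-2}\right)\qquad\text{if }r\geq\lambda.
\end{equation}

We claim that $|E(r)|\leq Cr^\gamma$, which is \eqref{local} for $i=1$. In Theorem \ref{thm:grad} we have $Ra_0/(4K)\leq\lambda<1$, so the right-hand sides of \eqref{small} and \eqref{large} are at most $Cr^2$ in their respective ranges. In Theorem \ref{thm:unif} with $p>2$, we have $\lambda^{p-4}r^2\leq\lambda^{p-2-\gamma}r^\gamma\leq r^\gamma$ in \eqref{small}, and $\lambda^{p-2}\leq r^{p-2}\leq r^\gamma$ in \eqref{large}. For $p=2$ the claim is the classical linear expansion: $\kappa_{2,d}=2d$, and averaging Taylor's formula over the sphere gives
\[
\fint_{\partial B_r}(\phi(x+y)-\phi(x))\dd\sigma(y)=\frac{r^2}{2d}\Delta\phi(x)+O(Kr^4).
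\]

\noindent\emph{Balls and the fractional operator.} Let $c:=\sigma(\partial B_1)/\kappa_{p,d}$ and $q:=p(1-s)$. By definition,
\[
\int_{\partial B_\rho}J_p(\phi(x+y)-\phi(x))\dd\sigma(y)=c\,\rho^{p+d-1}\M^p_{\rho,1}[\phi](x).
\]
Integrating this identity over $0<\rho<r$ yields
\begin{equation}\label{ball}
\M^p_{r,2}[\phi](x)-\Delta_p\phi(x)=\frac{p+d}{r^{p+d}}\int_0^rE(\rho)\rho^{p+d-1}\dd\rho=:\overline E(r).
\end{equation}
Thus $|\overline E(r)|\leq Cr^\gamma$, which is \eqref{local} for $i=2$.

By the same identity, the contribution of $B_r$ to $-(-\Delta)^s_p\phi(x)$ is $c\int_0^r\M^p_{\rho,1}[\phi](x)\rho^{q-1}\dd\rho$. In particular, the principal value exists, since $E$ is bounded and $q>0$. Likewise, the first term of \eqref{Mrs} equals $c\,\M^p_{r,2}[\phi](x)\,r^q/q$. The two operators have the same integral over $\R^d\setminus B_r$, which is finite when $\phi\in L^\infty(\R^d)$. Therefore
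\begin{equation}\label{fractional}
-(-\Delta)^s_p\phi(x)-\M^{s,p}_r[\phi](x)=c\int_0^r\big(E(\rho)-\overline E(r)\big)\rho^{q-1}\dd\rho.
\end{equation}
The right-hand side has modulus at most $Cr^{\gamma+q}/q$, and \eqref{nonlocal} follows.
\end{proof}

\begin{remark}\label{rem:optimal}
All the orders in Theorems \ref{thm:unif} and \ref{thm:grad} are optimal, in every dimension. Indeed, suppose that $E(r)\sim br^\gamma$ as $r\to0^+$, with $b\neq0$. Then the errors \eqref{ball} and \eqref{fractional} are asymptotic to
\[
\frac{p+d}{p+d+\gamma}\,b\,r^\gamma\qquad\text{and}\qquad\frac{cb}{q}\left(\frac{q}{q+\gamma}-\frac{p+d}{p+d+\gamma}\right)r^{\gamma+q},
\]
and the last coefficient is nonzero because $q<p+d$. So it suffices to find such a $\phi$. Take $x=x_0=0$, $R=1/2$ and $\phi=0$ outside $B_1$.

For $\gamma=2$ and any $p>1$, let $\phi(y)=y_1+y_1^4$ in $B_1$. Then $|\nabla\phi|\geq1/2$ in $\overline{B_{1/2}}$, $\Delta_p\phi(0)=0$, and
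\[
J_p(\phi(y))=J_p(y_1)(1+y_1^3)^{p-1}=J_p(y_1)+(p-1)|y_1|^{p+2}+O(|y|^{p+5}).
\]
The term $J_p(y_1)$ is odd, so $E(r)\sim br^2$ with $b=(p-1)\kappa_{p,d}\fint_{\partial B_1}|y_1|^{p+2}\dd\sigma>0$.

For Theorem \ref{thm:unif} with $p\in(2,4)$, we follow \cite[Remark 2.2]{dTMeOc23} and let $\phi(y)=|y|^2$ in $B_1$. Then $E(r)=\kappa_{p,d}\,r^{p-2}$.
\end{remark}

\end{document}
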